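\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lifetime of the phase lock of a noisy parametric pendulum\\ at all excitation amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rotations of a vertically excited pendulum are studied when the phase of the excitation performs a Wiener process. We prove that the rotational number is zero for every noise level $\sigma>0$, so the phase lock is always transient. For damping $\beta\le1$ and $\sigma\le1$, its mean lifetime is at most $C\sigma^{-2}\exp(C\beta/\sigma^2)$, where $C$ is independent of the excitation amplitude and of the initial state. For weak damping, an explicit amplitude gives a lifetime of at least $c\sigma^{-2}\exp(3\beta/\sigma^2)$. The noise level that removes the lock at all amplitudes from a long record of length $t$ is therefore of order $\sqrt{\beta/\log(\beta t)}$.
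\end{abstract}

\section{Introduction}

A pendulum whose suspension point moves up and down can oscillate, move chaotically, or rotate in step with the excitation. The rotations have been proposed as a way of extracting energy from sea waves \cite{Xu,YA}. Real waves are not periodic, so one needs to know how long a rotation survives when the phase of the wave wanders, and whether a larger amplitude makes it survive longer.

With time measured in units of the inverse natural frequency, the equation of motion is
\begin{equation}\label{eq}
\ddot\phi+\beta\dot\phi+(1+\gamma\Omega^2\cos\Theta)\sin\phi=0,
\qquad \Theta_t=\Theta_0+\Omega t+\sigma W_t .
\end{equation}
Here $\beta>0$ is the damping, $\gamma\ge0$ is the amplitude divided by the length of the pendulum, $\Omega>0$ is the mean frequency, and $W$ is a standard Wiener process. Motions are classified by the rotational number $\lim_{t\to\infty}\phi_t/(\Omega t)$, which equals $\pm1$ for the basic locked rotations.

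Litak, Borowiec and Wiercigroch \cite{LBW} simulated Eq.~\eqref{eq} over a finite time. They found that the rotational number stayed at $\pm1$ under weak noise, whereas $\sigma=0.1$ removed the lock at every amplitude they tried. Later numerical studies confirmed that a random phase degrades the rotations \cite{YA,YNA}.

The analytical results known to us concern related models. Escape from a resonance zone of a weakly driven oscillator was treated by averaging in \cite{Lingala}. Heating by phase noise is a classical subject in accelerator physics \cite{Hansen}. Alexandrov \cite{Alex} recently described metastable locking in first order phase equations through weak noise escape actions. We know of no bound for Eq.~\eqref{eq} that covers all amplitudes. Averaging does not reach the chaotic range, and weak noise asymptotics at fixed $\gamma$ do not control a supremum over $\gamma$.

In the next section we prove such a bound and show that it is sharp up to the values of the constants. We also show that the plateau of the rotational number is an effect of the finite observation time.

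\section{Phase lock under a random phase}

\subsection{Results}

We regard $\phi$ and $\Theta$ as real numbers, and write $v=\dot\phi$ and $x=(\phi,v,\Theta)$. Fix a tolerance $\ell\ge2\pi$. The lifetime of the lock and its largest mean value are
\[
T=\inf\{t\ge0:|\phi_t-\Theta_t|\ge\ell\},\qquad \T=\sup_x\E_xT .
\]
The opposite sense of rotation is covered by the symmetry $\phi\mapsto-\phi$. The letters $c,C$ denote positive constants that depend only on $\Omega$ and $\ell$ and may change from line to line.

\begin{theorem}\label{zero}
For all $\beta,\Omega,\sigma>0$, all $\gamma\ge0$ and every initial state, $\phi_t/t\to0$ almost surely.
\end{theorem}

Our main result measures the transient.

\begin{theorem}\label{main}
For all $\beta,\sigma\in(0,1]$ and all $\gamma\ge0$,
\begin{equation}\label{upper}
\T\le\frac{C}{\sigma^2}\exp\Big(\frac{C\beta}{(1+\gamma)^{1/6}\sigma^2}\Big).
\end{equation}
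Conversely, there is $\beta_*=\beta_*(\Omega)\in(0,1]$ such that for each $\beta\le\beta_*$ some amplitude $\gamma$ and some state $x$ satisfy
\begin{equation}\label{lower}
\Prob_x(T\le t)\le C\sigma^2t\,e^{-3\beta/\sigma^2}\qquad(t>0,\ 0<\sigma\le1).
\end{equation}
In particular, for $\beta\le\beta_*$ and $\sigma\le1$,
\[
c\,\sigma^{-2}e^{3\beta/\sigma^2}\le\sup_{\gamma\ge0}\T\le C\sigma^{-2}e^{C\beta/\sigma^2}.
\]
\end{theorem}

Put $p=\gamma\Omega^2$, $P=1+p$ and $N=\beta/\sigma^2$. The generator of the process is
\[
L=X+\tfrac{\sigma^2}{2}\partial_\Theta^2,\qquad
X=v\partial_\phi-\big(\beta v+(1+p\cos\Theta)\sin\phi\big)\partial_v+\Omega\partial_\Theta .
\]
The uniformity in $\gamma$ comes from the identity $\operatorname{div}X=-\beta$. For any given phase path, the flow in the plane of $y=(\phi,v)$ multiplies areas by $e^{-\beta t}$, whatever the amplitude.

\subsection{The rotational number}

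Reflection symmetry forbids a mean current when the stationary state is unique, as is familiar from the theory of ratchets \cite{Reimann}. Here it is not unique, because the noise does not act on either position of rest.

\begin{proof}[Proof of Theorem \ref{zero}]
If $p=0$, the energy balance gives $\int_0^\infty v^2dt<\infty$, which suffices.

Suppose $\beta^2\ge4P$. For an integer $k$, the function $u=e^{\beta t/2}(\phi-2\pi k)$ solves $\ddot u=a(t)u$ with $a\ge\beta^2/4-P\ge0$. If $|k|$ is large, $u(0)$ and $\dot u(0)$ have the same sign, so $u$ never vanishes. Hence $\phi$ is bounded.

Now let $p>0$ and $\beta^2<4P$, and take both angles modulo $2\pi$. The process is Feller and stays in the compact set $|v|\le\max(|v_0|,P/\beta)$. Almost surely, every limit point of its occupation measures is therefore stationary \cite{Benaim}. It suffices to show that $\bar v=\int v\,d\nu$ is zero for each ergodic stationary measure $\nu$. Suppose $\bar v\neq0$, and let $\nu'$ be the image of $\nu$ under $y\mapsto-y$.

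Bracketing $X$ once and twice with $\partial_\Theta$ gives $p\sin\Theta\sin\phi\,\partial_v$ and $p\cos\Theta\sin\phi\,\partial_v$. These fields, their brackets with $X$, and $\partial_\Theta$ span the tangent space on $O=\{\sin\phi\ne0\}$. By H\"ormander's theorem \cite{Hor}, distributions annihilated by $L$ or by $L^*$ are smooth on $O$. Thus $\nu$ has a density on $O$. Also $\nu(O)>0$, since typical trajectories rotate.

Wiener measure has full support, so the support of $\nu$ is forward invariant for every continuous phase path. The phase may change arbitrarily fast, or stand still. The support therefore has the form $\Sigma\times S^1$, where $\Sigma$ has positive area and is forward invariant for each equation
\[
\ddot\phi+\beta\dot\phi+a\sin\phi=0,\qquad 1-p\le a\le1+p .
\]
The same holds for $-\Sigma$.

When $a>\beta^2/4$, almost every orbit of this equation spirals into the origin. Eventually the logarithm of its radius is a continuous function of the unwrapped clockwise polar angle $\vartheta$, asymptotic to $-\beta\vartheta/\sqrt{4a-\beta^2}$. Choose admissible values $\beta^2/4<a'<a''$. Let $R_1(\vartheta)$ describe a spiral in $\Sigma$ for $a'$, and let $R_2(\vartheta)$ describe a spiral in $-\Sigma$ for $a''$. For a large integer $m$, the difference $R_2(\vartheta+2\pi m)-R_1(\vartheta)$ is negative at a given $\vartheta$, and it tends to $+\infty$ with $\vartheta$. So the spirals meet. Flowing forward if necessary, we find a point of $O$ in the supports of both $\nu$ and $\nu'$.

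The bounded function $x\mapsto\Prob_x(\phi_t/t\to\bar v)$ is invariant under the semigroup, so it is annihilated by $L$ and is continuous on $O$. It equals $1$ almost everywhere for $\nu$ and $0$ almost everywhere for $\nu'$. This is impossible at a common point of the supports.
\end{proof}

\subsection{An exit estimate}

From now on $\beta,\sigma\le1$, and we identify $x$ with $x+(2\pi,0,2\pi)$. The \emph{cross-section} of a set is the supremum of the areas of its slices $\Theta=\mathrm{const}$.

We test the system with artificial changes of the phase. A \emph{probe} consists of an arc of length $\delta\le2\pi$, a duration, and a random Lipschitz function $\zeta$ with $\zeta(0)=0$. It is run as follows. Choose $\vartheta$ uniformly on the arc and lift it to $[\Theta_0,\Theta_0+2\pi)$. Wait until the first time $\tau$ at which $\Theta=\vartheta$. Then add $\zeta(t-\tau)$ to the phase for the stated duration. The objects $\vartheta,\zeta,W$ are independent, and none depends on $y$. The \emph{size} and the \emph{cost} of the probe are
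\[
\eta=\delta^{-1/2}\,\E\!\int|\dot\zeta|\,dt,\qquad Q=\operatorname{ess\,sup}\int\dot\zeta^2dt .
\]
The arc is the whole circle unless we say otherwise. We use two standard facts.

\begin{itemize}
\item[(R)] Suppose that from every state an exit occurs with probability at least $q$ by a stopping time of mean at most $a$. Then the mean exit time is at most $a/q$, by the strong Markov property.
\item[(G)] An event for the trajectory that has probability $q$ under a probe has probability at least $q^2e^{-Q/\sigma^2}$ when $\zeta$ is replaced by $0$. This follows from Girsanov's formula and the Cauchy--Schwarz inequality.
\end{itemize}

Let $D,D'$ be bounded open sets with $\overline D\subset D'$, and let $T_D$ be the exit time from $D$. Fix $c_0\in(0,1)$. A probe \emph{clears the area $V$} if, for every initial state and every open $K\subset D'$ of cross-section at most $V$, the trajectory visits the complement of $D'$ or ends outside $K$ with probability at least $c_0$.

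\begin{lemma}\label{exit}
Let $D'$ have cross-section at most $V_*$, and let $t_0\ge1$. Suppose that for $j=0,\dots,n$ a probe of size at most $\eta_j$ and duration at most $t_0$ clears the area $2^{-j}V_*$, and that $\eta_n=0$. If $\beta t_0\le c_1$, then
\[
\sup_x\E_xT_D\le C\big(\sigma^{-2}+(n+1)t_0\big)\exp\Big(C\sum_j\eta_j+CN\sum_j\eta_j^2\Big).
\]
Here $c_1>0$ and $C$ depend only on $c_0$ and $\Omega$.
\end{lemma}

The proof uses Moser's logarithmic estimate \cite{Moser} and a level set argument in the manner of Stampacchia \cite{Stamp}. The probes take the place of a Sobolev inequality.

\begin{proof}
\emph{Step 1: a supersolution.} Take any $R$ with $1<R<\sup_x\E_xT_D$; if there is none, we are done. Let $q\ge0$ be smooth, zero on $D$, and equal to $1$ outside a compact subset of $D'$. Put
\[
u(x)=\E_x\int_0^{t_1}\exp\Big(-\Gamma\int_0^tq(x_{t'})\,dt'\Big)dt .
\]
The noise is additive and the drift has bounded derivatives, so $u$ is smooth. The Feynman--Kac formula gives
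\[
Lu=\Gamma qu+\E_x\exp\Big(-\Gamma\int_0^{t_1}q(x_t)\,dt\Big)-1\ge-1 .
\]
Since $u\ge\E_x\min(T_D,t_1)$, we can fix $t_1$ so that $\sup u>R$ for all $\Gamma>0$. From outside $D'$, the probability of reaching $\{q\ne1\}$ within time $t$ tends to zero uniformly as $t\to0$. Hence $u\le1$ outside $D'$ for large $\Gamma$. Then $h=\max u-u$ satisfies $\min h=0$ and $Lh\le1$, and $h\ge R-1$ outside $D'$.

Set $k=\sigma^{-2}+(n+1)t_0$ and $w=\log(1+h/k)$. Then $Lw\le1/k-\frac{\sigma^2}2w_\Theta^2$. For $0<s<s_*:=\log(1+(R-1)/k)$, the set $K=\{w<s\}$ lies in $D'$ and has a cross-section $V=V(s)>0$. Define
\[
g=(s-w)_+,\qquad g_\Theta=-w_\Theta1_K,\qquad M=\max_\Theta\|g(\cdot,\Theta)\|_{L^2(dy)} .
\]
Approximate $(s-\cdot)_+$ by smooth convex functions $G$ that vanish on $[s,\infty)$ and have $-1\le G'\le0$. They satisfy
\begin{equation}\label{sub}
LG(w)\ge|G'(w)|\big(\tfrac{\sigma^2}2w_\Theta^2-1/k\big).
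\end{equation}

\emph{Step 2: an energy bound.} Since $\operatorname{div}X=-\beta$, we have $\int LG(w)\,dx=\beta\int G(w)\,dx$. Integrating \eqref{sub} and passing to the limit gives
\begin{equation}\label{energy}
\|g_\Theta\|_{L^2(dx)}^2\le4\pi\sigma^{-2}\big(V/k+\beta M\sqrt V\big).
\end{equation}

\emph{Step 3: a converse bound.} Suppose $V\le2^{-j}V_*$, and run the $j$th probe. It adds $\dot\zeta\partial_\Theta$ to the generator, and $\E\tau\le2\pi/\Omega$. Apply It\^o's formula and \eqref{sub} up to the end of the probe or the exit from $D'$, whichever comes first. In the limit,
\begin{equation}\label{ito}
g(x)\le\E_x[g(x_{\rm end})1_{\mathcal A}]+\frac{Ct_0}{k}
+\E_x\int|\dot\zeta(t)|\,|g_\Theta(x_{\tau+t})|\,dt .
\end{equation}
Here $\mathcal A$ is the event of staying in $D'$ and ending in $K$, so $\Prob_x(\mathcal A)\le1-c_0$.

Take the $L^2(dy)$ norm of \eqref{ito} over the slice of $K$ on which $M$ is attained. The phase path does not depend on $y$, so the change of variables $y\mapsto y_t$ contributes the factor $e^{\beta t}$. For $2\beta\le\Omega^2$, the first passage law of Brownian motion with drift gives
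\[
\Lambda:=\E e^{\beta(\tau+t_0)}\le e^{\beta t_0+4\pi\beta/\Omega}.
\]
By Cauchy--Schwarz, the first term of \eqref{ito} has norm at most $\sqrt{(1-c_0)\Lambda}\,M$.

Given $\zeta$, the phase $\Theta_{\tau+t}$ is $\vartheta$ plus an independent variable. Its density modulo $2\pi$ is therefore at most $1/\delta$. By the Minkowski and Cauchy--Schwarz inequalities, the last term of \eqref{ito} has norm at most
\[
\E\int|\dot\zeta(t)|\,e^{\beta(\tau+t_0)/2}\|g_\Theta(\cdot,\Theta_{\tau+t})\|_{L^2(dy)}\,dt
\le\sqrt\Lambda\,\eta_j\|g_\Theta\|_{L^2(dx)} .
\]
Choose $c_1\le\Omega^2/2$ so that $(1-c_0)\Lambda\le1-c_0/2$. We obtain
\[
M\le C\big(t_0\sqrt V/k+\eta_j\|g_\Theta\|_{L^2(dx)}\big).
\]
Together with \eqref{energy} and $\sigma^2k\ge1$, this yields
\begin{equation}\label{dj}
M/\sqrt V\le d_j:=C\big(t_0/k+\eta_j+N\eta_j^2\big).
\end{equation}

\emph{Step 4: summation.} For $s'<s$ we have $(s-s')\sqrt{V(s')}\le M$. By \eqref{dj}, the levels $s$ with $2^{-j-1}V_*<V(s)\le2^{-j}V_*$ thus fill an interval of length at most $\sqrt2\,d_j$. If $V(s)\le2^{-n}V_*$, use \eqref{ito} with the last probe at a zero of $h$. It gives $s\le(1-c_0)s+Ct_0/k$, so $s\le Cd_n$. Hence $s_*\le C\sum_{j=0}^nd_j$. Since $(n+1)t_0\le k$ and $R\le ke^{s_*}$, the lemma follows.
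\end{proof}

Below, $D'$ always lies in the strip $|\phi-\Theta|<\ell+1$. In that case some probe of size $C$ clears every area: let $\zeta$ rise by $2\ell+3$ in a sufficiently short time. We call it the \emph{jump probe}.

We also fix a smooth function $b\not\equiv0$, supported in $(0,1)$, with $0\le b\le1$. For $\theta\in[-1,1]^2$ we write
\[
b_\theta(s)=\theta_1b(s)+\theta_2b(s-1).
\]

\subsection{Strong excitation}

For large $p$, the pendulum is very sensitive to the phase at the moments when the effective gravity $1+p\cos\Theta$ changes sign.

\begin{lemma}\label{strong}
There is a constant $p_1$ with the following property. If $\sigma\le\kappa\le1$ and $\kappa^6p\ge p_1$, then some probe of duration at most $C$, size at most $Cp^{-1/10}$ and cost at most $C\kappa^2$ makes the trajectory visit $\{|\phi-\Theta|\ge\ell+1\}$ with probability at least $c$, from every state.
\end{lemma}

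\begin{proof}
Let $\cos\Theta_*=-1/p$ with $\sin\Theta_*<0$. Put $\rho=\kappa^{4/5}p^{-1/5}$ and $\Delta=(p\rho)^{-1/2}$, so that
\[
\rho^2/\Delta=\kappa^2,\qquad \Delta/\rho=(\kappa^6p)^{-1/5}.
\]
Take the arc $|\vartheta-\Theta_*|\le\eps\rho$, the duration $1+(2\ell+2)/\Omega$, and $\zeta(t)=\rho Z(t/\Delta)$. The random function $Z$ will be supported in $[0,3]$, bounded in $C^1$, and have a fixed law. Once $\eps$ is fixed, the size and cost are as stated.

Count time and noise from $\tau$, and let primes denote derivatives in $s=t/\Delta$. The equation becomes
\[
\phi''+\beta\Delta\phi'+f\big(Z(s)+\xi(s)\big)\sin\phi=0,\qquad
f(q)=\frac{1+p\cos(\Theta_*+\rho q)}{p\rho},
\]
where $\xi=(\vartheta-\Theta_*+\Omega\Delta s+\sigma W_{\Delta s})/\rho$. As $p_1\to\infty$, $f$ tends to the identity in $C^1$ on bounded sets, and $\rho$, $\Delta$ and $\Delta/\rho$ tend to zero. The noise term in $\xi$ is $\sigma/\kappa\le1$ times a standard Wiener process. For fixed $\eps$ and $s_0\ge3$ and large $p_1$, we therefore have $|\xi|\le3\eps$ on $[0,s_0]$ with probability at least $c$. Condition on such a path $\xi$. On $[0,s_0]$ the equation is then a small perturbation of $\phi''=-Z\sin\phi$.

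Let $r$ be the distance of $(\phi,\phi')(0)$ from the nearest point $(m\pi,0)$, $m\in\mathbb Z$. We list finitely many options for $Z$ and give them equal probabilities.

\emph{Small $r$.} Consider first $u''=-Zu$. Given a unit vector $e$ and a sign, choose a smooth $u$ on $[0,1]$ with $(u,u')(0)=e$ and $(u,u')(1)=(\pm1,0)$. Choose it with simple zeros, and affine near $0$, near $1$ and near each zero. Put $Z=-u''/u$ on $[0,1]$. Continue with $Z(s)=b_\theta(s-1)$, where $\theta$ is uniform on $[-1,1]^2$.

The map $\theta\mapsto(u,u')(3)$ takes $0$ to $(\pm1,0)$. Its partial derivatives there are
\[
\mp\int_0^2(2-s,1)\,b(s)\,ds\qquad\text{and}\qquad\mp\int_0^2(2-s,1)\,b(s-1)\,ds,
\]
which are independent. So this map, and every map $C^1$-close to it, covers a fixed disc about $(\pm1,0)$. The law of its value dominates a fixed multiple of area on that disc. By compactness, finitely many such options serve all $e$ and both signs. We include their negatives too, for odd $m$.

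The function $u=(\phi-m\pi)/r$ obeys an equation with the nonlinearity $(-1)^m\sin(ru)/r$. Hence there is $d>0$ such that for $0<r\le d$, small $\eps$ and large $p_1$, the law of $(u,u')(3)$ dominates a fixed multiple of area on two opposite discs. The law of the state at $s=3$ thus has a part of mass at least $c$ that is symmetric about $(m\pi,0)$. This is also true for $r=0$.

After $s=3$ the phase does not depend on $Z$, and mirror states evolve as $\phi$ and $2m\pi-\phi$. Both can be in the strip only while $|\Theta-m\pi|<\ell+1$. With probability at least $1/2$, the phase advances by $2\ell+2$ between the time $\Delta s_0\le1$ and the end of the probe. Then at least one trajectory of each mirror pair leaves the strip.

\emph{The case $r>d$.} Add the options $Z=0$ and $Z=b$. For $Z=b$, a solution of the limit equation starting from rest with $\sin\phi\neq0$ keeps the sign of $\sin\phi$ on $[0,1]$. Indeed, if $0<\phi(0)<\pi$, then $-\phi(0)\le\phi''\le0$ gives $\phi(0)/2\le\phi\le\phi(0)$. Hence $\phi'(1)\ne0$. By compactness there is $d'>0$ such that, whenever $r>d$, one of the two options gives $|\phi'(1)|\ge d'$.

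Choose $s_0\ge3$ with $d'(s_0-1)\ge4\ell+8$. Then choose $\eps$ small and $p_1$ large. In the true equation $\phi$ moves by more than $2\ell+3$ on $[1,s_0]$, while the phase moves by less than $1$. So the trajectory leaves the strip.
\end{proof}

A first consequence is that, for all amplitudes,
\begin{equation}\label{crude}
\T\le C\exp\big(CP^{-1/3}\sigma^{-2}\big).
\end{equation}
For $p\ge p_1$, use Lemma \ref{strong} with $\kappa=\max(\sigma,(p_1/p)^{1/6})$, then (G) and (R). For $p<p_1$, note that $\phi_1$ lies in an interval of length $P$ determined by the initial state. The Gaussian variable $\Theta_1$ is farther than $\ell$ from this interval with probability at least $ce^{-C/\sigma^2}$, so (R) applies.

Inequality \eqref{crude} implies \eqref{upper} if $P\ge\sigma^{-6}$, or if $\beta$ or $\sigma$ exceeds a fixed positive number. It remains to prove \eqref{upper} when $P\le\sigma^{-6}$ and $\beta,\sigma$ are as small as we please. We split this range at a small constant $p_0$, chosen in Section \ref{weak}.

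\subsection{Moderate excitation}

Small probes must now spread the state over a definite area. The model for their effect is the map
\[
F_\chi(\theta)=\int_0^2(2-s,1)\cos\big(\chi+b_\theta(s)\big)\,ds,\qquad\chi\in\mathbb R .
\]

\begin{lemma}\label{spread}
There are $\eps_1,r_0,c>0$ with the following property. Let the derivatives of orders one to three of $F:[-1,1]^2\to\mathbb R^2$ be within $\eps_1$ of those of some $F_\chi$. If $r\le r_0$ and $\theta$ is uniform on $[-r,r]^2$, then $\Prob(F(\theta)\in B)\le7/8$ for every set $B$ of area at most $cr^6$.
\end{lemma}

\begin{proof}
The Jacobian determinant of $F_\chi$ is
\[
\int_0^1\!ds\int_1^2\!ds'\,(s'-s)\,b(s)b(s'-1)\sin\big(\chi+\theta_1b(s)\big)\sin\big(\chi+\theta_2b(s'-1)\big).
\]
At $\theta=0$ it is a positive multiple of $\sin^2\chi$, and its mixed derivative is a positive multiple of $\cos^2\chi$. For small $\eps_1$ and $r_0$, the determinant $J$ of $DF$ therefore satisfies either $|J|\ge c$ or $|\partial_1\partial_2J|\ge c$ throughout $[-r_0,r_0]^2$.

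In the second case, for each $\theta\in[-r,0]^2$, the alternating sum of $J$ over the four points $\theta+\{0,r\}^2$ has modulus at least $cr^2$. In both cases, after decreasing $c$, the set $\{|J|\ge cr^2\}$ has probability at least $1/4$.

Cut $[-r,r]^2$ into $O(r^{-2})$ squares whose side is a small multiple of $r^2$. On each square that meets this set, $F$ is injective and $|J|\ge cr^2/2$, because $DF$ and $D^2F$ are bounded. These squares contain a part of $F^{-1}(B)$ of area at most $Cr^{-4}|B|$. Hence $\Prob(F(\theta)\in B)\le3/4+Cr^{-6}|B|$.
\end{proof}

A \emph{block} is a time interval of length $2\Delta$ on which $\zeta=b_\theta(s)$. Here $s$ is the time from the start of the block divided by $\Delta$, and $\theta$ is uniform on $[-r,r]^2$. We shall have $\sigma^2\Delta\le\lambda$ for a small constant $\lambda$. With probability at least $1/2$, the increment of $\sigma W$ then stays within $\lambda^{1/4}$ during the block, and we call the block \emph{quiet}. We write $\partial$ for any derivative in $\theta$ of order one, two or three.

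Let $p\ge p_0$ and $P\le\sigma^{-6}$. Put
\[
D=\{|\phi-\Theta|<\ell,\ |v|<A\sqrt P\},
\]
and define $D'$ in the same way with $\ell+1$ and $A+1$. We may take $V_*=C\sqrt P$. If $|v_0|\ge A\sqrt P$, then $\phi$ moves by at least $A/e-1/2$ in the time $P^{-1/2}$. For a large constant $A$, this breaks the lock with probability at least $1/2$. By (R), $\T\le2\sup_x\E_xT_D+2$.

Take $t_0=1+(2\ell+7)/\Omega$ and $\Delta=\lambda P^{-1/2}$. Fill the duration $t_0$ with as many consecutive independent blocks as fit. This probe has size at most $Cr\sqrt P$ and cost at most $Cr^2P$. We claim that it clears the area $cr^6V_*$.

With probability at least $1/2$, the phase advances by $2\ell+6$ in the time $t_0-1$. In that event the trajectory either leaves $D'$ or passes through $|\sin\phi|=1$. For small $\lambda$, it follows that either it leaves $D'$, or some block starts in $D'$ with $|\sin\phi|\ge1/2$.

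Consider the first such block, and suppose that it is quiet. Condition on the noise, on $\vartheta$, and on the parameters of all other blocks. The parameter $\theta$ of this block is still uniform. On the block,
\[
\phi''=-\beta\Delta\phi'-\Delta^2(1+p\cos\Theta)\sin\phi,\qquad|\phi'|\le C\lambda,\qquad P\Delta^2=\lambda^2 .
\]
Differentiating in $\theta$ and using Gronwall's inequality gives $\partial\phi,\partial\phi'=O(p\Delta^2)$. Substituting this back, we get
\[
\partial\phi''=-p\Delta^2\big[\sin\phi(0)\;\partial\cos(\chi+b_\theta(s))+O(\lambda^{1/4})\big],
\]
where $\chi$ is the phase at the start of the block. For small $\lambda$, Lemma \ref{spread} applies to
\[
F=-\frac{(\phi,\phi')(2)}{p\Delta^2\sin\phi(0)} .
\]
A unit area for $F$ corresponds to an area of at least $p^2\Delta^3/4\ge c\sqrt P$ in $(\phi,v)$. The later phase path does not depend on $\theta$, and the later flow shrinks areas by at most the factor $e^{t_0}$. So a set of cross-section $cr^6V_*$ is missed with conditional probability at least $1/8$. This proves the claim.

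Take $r=C2^{-j/6}$ when this is at most $r_0$. We may also use Lemma \ref{strong} with $\kappa=1$ if $p\ge p_1$, and the jump probe if $p<p_1$. Thus $2^{-j}V_*$ is cleared by a probe of size
\[
\eta_j\le C\min\big(P^{-1/10},\,P^{1/2}2^{-j/6}\big).
\]
Since $P\le\sigma^{-6}$, the cost of the block probe falls below $\sigma^2$ at an index $n\le C\log(2/\sigma)$. By (G), we may take $\eta_n=0$ after decreasing $c_0$. Finally,
\[
\sum_j\eta_j\le CP^{-1/10}(1+\log P)\le C,\qquad
\sum_j\eta_j^2\le CP^{-1/5}(1+\log P)\le CP^{-1/6}.
\]
For small $\beta$, Lemma \ref{exit} now gives \eqref{upper}.

\subsection{Weak excitation}\label{weak}

Let $E=v^2/2-\cos\phi$. For $E>1$ and $v>0$, the free pendulum rotates with a frequency $\omega(E)$ that increases from $0$ to $\infty$ and has $d\omega/dE>0$. Its angle variable is
\[
\alpha=\omega(E)\int_0^\phi\frac{du}{\sqrt{2(E+\cos u)}} .
\]
It agrees with $\phi$ at the multiples of $\pi$, so $|\alpha-\phi|<\pi$. Define $E_*$ by $\omega(E_*)=\Omega$. Near this level Eq.~\eqref{eq} reads
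\begin{equation}\label{aa}
\dot\alpha=\omega+\beta A_0+pA_1\cos\Theta,\qquad\dot\omega=-\beta B_0-pB_1\cos\Theta .
\end{equation}
The coefficients are smooth in $(\alpha,\omega)$ and periodic in $\alpha$, with $B_0=v^2\,d\omega/dE$ and $B_1=v\sin\phi\,d\omega/dE$. Let $\langle\cdot\rangle$ denote the mean over $\alpha$ at $\omega=\Omega$. Since $B_1$ is odd in $\alpha$ and positive on $(0,\pi)$,
\begin{equation}\label{means}
\langle B_0\rangle=a_0>0,\qquad
\langle B_1\cos(\alpha-\psi)\rangle=a_1\sin\psi,\qquad a_1=\langle B_1\sin\alpha\rangle>0 .
\end{equation}

Let $p<p_0$. We may assume that $\eps=p+\beta+\sigma^4\le3p_0$. The constant $p_0$ is chosen last, small enough for all the steps below. Put $t_0=\eps^{-1/2}$, so that $t_0\le\sigma^{-2}$ and $\beta t_0\le\sqrt\eps$. Let
\[
D=\{|\phi-\Theta|<\ell,\ v>0,\ |E-E_*|<A\sqrt\eps\},
\]
and define $D'$ with $\ell+1$ and $A+1$. We may take $V_*=C\sqrt\eps$.

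\emph{Reduction to $D$.} We have $|\dot E|\le C\eps$ whenever $E\le E_*+1$. Let $E'>1$. As long as $E\le E'$, comparison with the free rotation gives $\phi_t-\phi_0\le\omega(E')t+2\pi$. As long as $E\ge E'$ and $v>0$, it gives $\phi_t-\phi_0\ge\omega(E')t-2\pi$. As long as $E>1$, the sign of $v$ cannot change.

For a large constant $A$, every state outside $D$ with $|\phi-\Theta|<\ell$ therefore has $|\phi_{t_0}-\phi_0-\Omega t_0|\ge2\ell+1$. Since $\Prob(|\sigma W_{t_0}|\le1)\ge1/2$, fact (R) gives
\[
\T\le2\sup_x\E_xT_D+2t_0 .
\]

\emph{Negligible forcing.} Suppose $p\le c_2\eps$, where $c_2\le1/3$ is a small constant. If $\beta\ge\eps/3$, then $\dot E\le-c\eps$ in $D$, so $T_D\le Ct_0$. Otherwise $\sigma^4\ge\eps/3$. Staying in $D$ until $t_0$ forces $|\sigma W_{t_0}|\le C$, and this now fails with probability at least $c$. In both cases $\T\le Ct_0\le C\sigma^{-2}$.

\emph{The case $p>c_2\eps$.} Use a single block with $\Delta=\lambda t_0$. Its size is at most $Cr$ and its cost at most $Cr^2/t_0$. Suppose that it starts in $D'$ and is quiet.

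In the variables $(\alpha,\Delta\omega)$ and the time $s$, the terms of \eqref{aa} containing $\beta$ or $p$ are $O(\eps\Delta^2)=O(\lambda^2)$, together with their derivatives, provided $\Delta\ge1$. Gronwall's inequality gives $\partial\alpha,\Delta\partial\omega=O(\lambda^2)$. Hence
\[
(\partial\alpha)'=\Delta\,\partial\omega+O(\lambda^2/\Delta),\qquad
(\Delta\,\partial\omega)'=-p\Delta^2B_1\,\partial\cos\Theta+O(\lambda^4).
\]
Along the block,
\[
\omega=\Omega+O(\sqrt\eps),\quad\alpha=\alpha(0)+\Omega\Delta s+O(\lambda),\quad
\Theta=\Theta(0)+\Omega\Delta s+b_\theta(s)+O(\lambda^{1/4}).
\]
One integration by parts replaces the fast oscillation by its mean \eqref{means}, with an error $O(1/\Delta)$. With $\chi=\Theta(0)-\alpha(0)-\pi/2$ we obtain
\[
\Delta\,\partial\omega(s)=a_1p\Delta^2\Big[\int_0^s\partial\cos\big(\chi+b_\theta(s')\big)\,ds'+O(\lambda^{1/4}+1/\Delta)\Big].
\]
Choose $\lambda$ small, and then $p_0$ so small that $\Delta$ is large. Lemma \ref{spread} applies to $F=(\alpha,\Delta\omega)(2)/(a_1p\Delta^2)$. A unit area for $F$ corresponds to an area of at least $cp^2\Delta^3\ge c\sqrt\eps$ in $(\phi,v)$. So the probe clears the area $cr^6V_*$, with probability at least $1/16$.

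Using the jump probe for the first few indices, we get $\eta_j\le C2^{-j/6}$. The cost falls below $\sigma^2$ at an index
\[
n\le C+C\log\frac1{\sigma^2t_0}.
\]
There (G) lets us take $\eta_n=0$, with the absolute constant $c_0=16^{-2}e^{-1}$. Moreover $(n+1)t_0\le C\sigma^{-2}$, and $\beta t_0\le c_1$ for small $p_0$. Lemma \ref{exit} gives $\T\le C\sigma^{-2}e^{CN}$. This completes the proof of \eqref{upper}.

\subsection{A long-lived lock}

We prove \eqref{lower} by averaging inside the resonance zone, as in \cite{Lingala}, and turn the averaging into a Lyapunov function for the full equation. Choose
\[
\gamma=\frac{10a_0\beta}{a_1\Omega^2},\qquad\mu=\sqrt\beta,\qquad\psi=\alpha-\Theta,\qquad z=\frac{\omega-\Omega}{\mu}.
\]
In the coordinates $(\alpha,\psi,z)$ we have $L=X+\frac{\sigma^2}2\partial_\psi^2$. On bounded sets, \eqref{aa} gives
\[
X=\Omega\partial_\alpha+\mu X_1+\mu^2X_2+O(\mu^3).
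\]
By \eqref{means}, the mean of $X_1$ acts on functions of $(\psi,z)$ as
\[
Y=z\partial_\psi-a_0(1+10\sin\psi)\partial_z .
\]
This field conserves
\[
S=\frac{z^2}{10a_0}+\frac\psi5-2\cos\psi+\mathrm{const}.
\]
Normalize $S$ to vanish at the centre $\psi=-\arcsin0.1$, $z=0$. The adjacent saddle lies at the level $(2\sqrt{99}-\pi+2\arcsin0.1)/5>3.39$. We work inside this well, which is contained in $|\psi|<\pi$.

On the annulus $0.05\le S\le3.35$ we construct $\tilde S=S+\mu S_1+\mu^2S_2$, periodic in $\alpha$, such that
\begin{equation}\label{corr}
X\tilde S+\tfrac\beta2\tilde S_\psi^2=\beta\,m(S)+O(\mu^3)
\end{equation}
for a smooth function $m$. At order $\mu$ we need $\Omega\partial_\alpha S_1=-X_1S$, which is solvable because $YS=0$. At order $\mu^2$ we need
\[
\Omega\partial_\alpha S_2=m(S)-X_1S_1-X_2S-\tfrac12S_\psi^2 .
\]
Adding a function $f(\psi,z)$ to $S_1$ changes the mean of the right side by $-Yf$. Let $m$ be the time average of $\langle X_1S_1+X_2S\rangle+\frac12S_\psi^2$ over the closed orbits of $Y$. Then a smooth $f$ makes that mean vanish, and $S_2$ exists.

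The contraction of volume determines $m$. Let $U_s$ be the solid torus bounded by $\{\tilde S=s\}$. The outward flux of $X$ through its boundary is $-\beta$ times its volume. In the present coordinates the volume density is constant up to a factor $1+O(\mu)$. Insert \eqref{corr}, divide by $\beta$, and let $\mu\to0$:
\[
\oint_{S=s}\big(m(s)-\tfrac12S_\psi^2\big)\frac{dl}{|\nabla S|}=-\iint_{S<s}d\psi\,dz .
\]
By the divergence theorem, $\oint S_\psi^2\,dl/|\nabla S|=\iint S_{\psi\psi}=\iint2\cos\psi$. Therefore
\[
m(s)\oint_{S=s}\frac{dl}{|\nabla S|}=\iint_{S<s}(\cos\psi-1)\,d\psi\,dz<0 .
\]
For small $\beta_*$ and $\beta\le\beta_*$, the left side of \eqref{corr} is thus at most $-c\beta$ on the annulus.

Let $q$ be a smooth nondecreasing function, equal to $0$ below $0.1$ and to $1$ above $0.2$. Put
\[
G(s)=\int_0^sq(s')\,e^{N(s'-0.2)}\,ds',
\]
and extend $G(\tilde S)$ by zero to $U_{0.1}$. Since $G''\le NG'+C$, we have on $U_{3.3}$
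\[
LG(\tilde S)\le G'(\tilde S)\,(-c\beta+C\sigma^2)+C\sigma^2\le C\sigma^2 .
\]
For the last inequality, either the bracket is negative, or $N$, and hence $G'$, is bounded by a constant.

Start in $U_{0.1}$. Inside $U_{3.3}$ we have $|\phi-\Theta|\le|\phi-\alpha|+|\psi|<2\pi\le\ell$, so the lock holds until the exit from this torus. At the exit, $G=G(3.3)\ge e^{3N}/10$. Dynkin's formula gives
\[
\tfrac1{10}e^{3N}\,\Prob_x(T\le t)\le C\sigma^2t,
\]
which is \eqref{lower}. Taking $t$ to be a small multiple of $\sigma^{-2}e^{3N}$ gives the lower bound on $\T$. This proves Theorem \ref{main}.\qed

\section{Summary and Conclusions}

We have shown that a Wiener phase of any intensity makes the rotational number of the parametric pendulum vanish. For weak damping, the longest mean lifetime of the lock over all amplitudes lies between $c\sigma^{-2}e^{3\beta/\sigma^2}$ and $C\sigma^{-2}e^{C\beta/\sigma^2}$. The upper bound needs no knowledge of the attractors, and it holds in chaotic conditions too.

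These bounds give the scale of the threshold that a finite record reveals. Let $\beta\le\beta_*$, $\sigma\le1$ and $\beta t\ge e$. If $\sigma^2\ge C\beta/\log(\beta t)$, then \eqref{upper} and Markov's inequality give $\Prob_x(T>t)\le C(\beta t)^{-1/2}$ for every amplitude and every state. If $\sigma^2\le2\beta/\log(\beta t)$, then \eqref{lower} gives $\Prob_x(T\le t)\le C(\beta t)^{-1/2}$ for a suitable amplitude and state. So there is a noise level that destroys the lock at all amplitudes at once, as the simulations of \cite{LBW} suggested. It is of order $\sqrt{\beta/\log(\beta t)}$ and tends to zero as the record grows. For a wave energy device without control, a very large amplitude does not help: by \eqref{crude}, the mean lifetime is bounded by a constant once $\gamma\ge\sigma^{-6}$.

The closest precedents for the method are the exit time bounds of Iyer, Novikov, Ryzhik and Zlato\v s \cite{INRZ}, which are uniform over incompressible drifts for nondegenerate noise, and the uniform hypoelliptic estimates of Bedrossian and Liss \cite{BL} and of Elesaely, Herzog and Liss \cite{EHL}, where damping and noise are balanced. In our case the ratio $\beta/\sigma^2$ is arbitrary, the bracket condition fails at the positions of rest, and the amplitude ranges over the whole half-line.

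We have not computed $C$ or $\beta_*$, so the results do not predict the numerical value $\sigma=0.1$ reported in \cite{LBW}. The best constant in the exponent, the true rate of its decay in $\gamma$, and the lifetimes of other locking ratios are not determined here.

\end{document}
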